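\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of partial regularity\\ for the Hall-MHD equations on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chae and Wolf proved that the non-stationary $2\frac12$-dimensional Hall-MHD system has a weak solution whose magnetic field is H\"older continuous outside a closed set of parabolic Hausdorff dimension at most two. We give a short direct proof, with no blow-up argument, no local pressure decomposition and no strong $L^4$ convergence. It rests on one Caccioppoli inequality and Plancherel's theorem. It also yields the endpoint H\"older exponent and a logarithmic refinement of the bound on the singular set.
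\end{abstract}

\section{Introduction}

Let $0<T<\infty$ and $Q=\R^2\times(0,T)$. Vector fields take values in $\R^3$, and $\nabla=(\partial_1,\partial_2,0)$. Write $J=\curl B$ and $\omega=\curl u$. The Hall-MHD system is
\begin{equation}\label{hall}
\begin{gathered}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=J\times B+f,\\
\partial_tB-\Delta B+\curl(J\times B)=\curl(u\times B+g),\\
\dv u=\dv B=0,\qquad (u,B)|_{t=0}=(u_0,B_0).
\end{gathered}
\end{equation}
Put $\cV=L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. A \emph{weak solution} is a triple with $u,B\in\cV$ and $p\in L^2(0,T;L^2_{\rm loc})$ that satisfies \eqref{hall}, including the initial condition, against test functions in $C_c^\infty(\R^2\times[0,T))$.

For points $z=(x,t)$ we use the parabolic distance $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. Its balls are the cylinders $Q_r(z)=D_r(x)\times(t-r^2,t+r^2)$, where $D_r(x)$ is a disc. The Morrey condition $g\in\mathcal M^{2,\lambda}_{\rm loc}(Q)$ means that $\int_{Q_r(z)}|g|^2\le Cr^\lambda$ for small $r$, locally uniformly in $z\in Q$. Backward cylinders give the same condition. The parabolic Hausdorff measure with gauge $\gamma$ is
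\[
\cP^\gamma(E)=\lim_{\delta\to0}\,\inf\Big\{\sum_i\gamma(r_i):E\subset\bigcup_iQ_{r_i}(z_i),\ r_i<\delta\Big\}.
\]

\begin{theorem}
Let $u_0,B_0\in L^2(\R^2)$ be divergence free, let $f,g\in L^2(Q)$, and let $g\in\mathcal M^{2,\lambda}_{\rm loc}(Q)$ with $2<\lambda<4$. Put $\alpha=(\lambda-2)/2$. There are a weak solution $(u,p,B)$ of \eqref{hall}, with $\sqrt t\,\nabla u\in\cV$, and a relatively closed set $\Sigma\subset Q$ such that:
\begin{enumerate}
\item[(a)] $B$ is locally $\alpha$-H\"older continuous with respect to $d$ on $Q\setminus\Sigma$;
\item[(b)] $\cP^{\gamma_s}(\Sigma)=0$ for every $s>2$, where $\gamma_s(r)=r^2|\log_2r|^{-s}$. In particular, the parabolic and Euclidean Hausdorff dimensions of $\Sigma$ are at most $2$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
The best previous result is the main theorem of Chae and Wolf \cite{CW}. Under the same hypotheses it gives (a) for exponents below $(\lambda-2)/2$, and (b) for the gauges $r^\beta$ with $\beta>2$. The theorem above contains it. Their statement calls ``the solution'' H\"older continuous off a set $\Sigma(B)$; what they prove is the H\"older continuity of $B$. This is the only possible reading: Section~\ref{sec:u} shows that the corresponding claim for the pair $(u,B)$ is false when $f$ is merely in $L^2$.

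I know of no other proof of their theorem. Global weak solutions of Hall-MHD go back to \cite{ADFL}. The stationary problem is treated in \cite{CW2,CW3}. For the unforced planar system, Jung and Shin \cite{JS} recently proved that Leray--Hopf solutions are smooth after a finite time.

\paragraph{What is new.}
The main contribution is the proof; the endpoint exponent and the logarithmic gauge are by-products. The basic obstacle is that weak solutions are not known to satisfy a local energy inequality. The proof in \cite{CW} therefore iterates an $L^4$ oscillation along subsequences of approximate solutions. Its decay comes from a blow-up argument, in which weak convergence is upgraded to strong convergence through energy identities (Section~3 of the arXiv version). The bound on the velocity uses a second such upgrade and a local pressure projection (Section~4 there).

We work instead with the limit solution and an excess $\Phi$ of $L^2_tH^1_x$ type, built from the limit $\mu$ of the dissipation measures. Two observations make this work.
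\begin{itemize}
\item The Caccioppoli inequality closes with an error $\Phi^2$ and no smallness assumption. In this form it passes to weak limits by semicontinuity (Lemma~\ref{lem:cacc}).
\item In the limit equation, the error made by freezing the Hall coefficient at a constant $\Lambda$ is exactly $\curl\dv(W\otimes W)$, where $W=B-\Lambda$. By Plancherel's theorem it changes $B$ by only $\|W\|_{L^4}^2$ in $L^2$ (Lemma~\ref{lem:lin}).
\end{itemize}
Together they give the decay of $\Phi$ directly. The velocity needs only a global Gronwall estimate, and the pressure plays no role in the regularity argument.

\paragraph{Credit and tools.}
From \cite{CW} we keep the damping factor $(1+\eps|B|)^{-1}$, the use of $B+\omega$, and the idea of controlling the means of $B$ by a parabolic Poincar\'e inequality. The global $L^2$ estimate for $B+\omega$ appears, for more regular data, in Bae, Kang and Shin \cite{BKS}; we add a time weight. Limit measures were used in the partial regularity of the four-dimensional Navier--Stokes equations by Wu \cite{Wu}. Comparison with a constant-coefficient system is Campanato's classical method \cite{Ca}. No result of these papers is assumed.

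Besides textbook facts (the Sobolev and Poincar\'e inequalities, and Vitali's $5r$-covering lemma), we use the following.
\begin{itemize}
\item \emph{Ladyzhenskaya's inequality}: $\|v\|_4^2\le C\|v\|_2\|\nabla v\|_2$ on $\R^2$. Hence $\cV\subset L^4(Q)$.
\item \emph{The Aubin--Lions lemma} \cite{Si}: a sequence bounded in $L^2(0,T;H^1(D_R))$, with time derivatives bounded in $L^2(0,T;H^{-3}(D_R))$, is precompact in $L^2(D_R\times(0,T))$.
\item \emph{Campanato's criterion} \cite{DP}: let $0<\alpha<1$. If the $L^2$ mean oscillation of $v$ on $Q_r(z)$ is at most $Cr^\alpha$ for all $z\in Q_\rho(z_0)$ and $r\le\rho$, then $v$ has a representative that is $\alpha$-H\"older for $d$ near $z_0$.
\end{itemize}
We also use the identity
\begin{equation}\label{id}
(\curl v)\times v=\dv(v\otimes v)-\tfrac12\nabla|v|^2\qquad(v\in H^1_{\rm loc},\ \dv v=0).
\end{equation}

\section{Construction of the solution}\label{sec:con}

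Let $\PP$ be the Leray projector and $\Pi_n$ the Fourier cutoff to $|\xi|\le n$. For $\eps>0$ put $\chi=(1+\eps|B|)^{-1}$ and consider
\begin{equation}\label{app}
\begin{aligned}
\partial_tu-\Delta u&=\Pi_n\PP\big(\chi\,(u\times\omega+J\times B)+f\big),\\
\partial_tB-\Delta B&=\Pi_n\curl\big(\chi\,(u-J)\times B+g\big),
\end{aligned}
\end{equation}
with data $(\Pi_nu_0,\Pi_nB_0)$. All Sobolev norms are equivalent on $\Pi_n\PP L^2$. So \eqref{app} is an ordinary differential equation for $u,B$ in this space, with a locally Lipschitz nonlinearity.

\paragraph{Bounds.}
Test the equations with $u$ and $B$. The nonlinear terms cancel pointwise, leaving
\[
\tfrac12\tfrac{d}{dt}\big(\|u\|_2^2+\|B\|_2^2\big)+\|\nabla u\|_2^2+\|\nabla B\|_2^2=\int_{\R^2}(f\cdot u+g\cdot J).
\]
Thus the solution exists on $[0,T]$, and $u,B$ are bounded in $\cV\subset L^4(Q)$. The field $V=B+\omega$ is then bounded in $L^2(Q)$, and it solves
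\[
\partial_tV-\Delta V=\Pi_n\curl(\chi\,u\times V+f+g).
\]
Test with $V$, and use $\|u\times V\|_2\le C\|u\|_4\|V\|_2^{1/2}\|\nabla V\|_2^{1/2}$ and Young's inequality. After multiplication by $t$ this gives
\[
\tfrac{d}{dt}\big(t\|V\|_2^2\big)+t\|\nabla V\|_2^2\le C\|u\|_4^4\;t\|V\|_2^2+\|V\|_2^2+CT\|f+g\|_2^2 .
\]
By Gronwall's lemma, $\sqrt t\,V$ is bounded in $\cV$. Since $\curl u=V-B$ and $\dv u=0$,
\begin{equation}\label{bounds}
u,\quad B,\quad\sqrt t\,\nabla u\qquad\text{are bounded in $\cV$, uniformly in $n$ and $\eps$.}
\end{equation}

\paragraph{Limits.}
Along subsequences, let first $n\to\infty$ and then $\eps\to0$. The same argument serves both times. The nonlinear products in \eqref{app} are bounded in $L^2(0,T;L^1)\subset L^2(0,T;H^{-2})$, so the time derivatives are bounded in $L^2(0,T;H^{-3})$. By Aubin--Lions we may assume that $u,B$ converge weakly in $L^2(0,T;H^1)$, almost everywhere, and strongly in $L^2(D_R\times(0,T))$ for every $R$. As $0<\chi\le1$ and $\chi$ converges almost everywhere, $\chi u$ and $\chi B$ also converge strongly in these last spaces.

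Each nonlinear product consists of $\chi u$ or $\chi B$ and a factor that converges weakly in $L^2(Q)$. It therefore converges in distributions, hence weakly in $L^2(0,T;H^{-2})$. Since $\Pi_n\varphi\to\varphi$ in $L^2(0,T;H^3)$ for test functions $\varphi$, the weak formulation passes to the limit. So does \eqref{bounds}.

The first limit gives $(u^\eps,B^\eps)$ solving \eqref{app} without $\Pi_n$. In particular
\begin{equation}\label{Beps}
\partial_tB^\eps-\Delta B^\eps+\curl(\chi^\eps J^\eps\times B^\eps)=\curl K^\eps,\qquad K^\eps=\chi^\eps u^\eps\times B^\eps+g .
\end{equation}
In the second limit $\chi^\eps\to1$ almost everywhere, and we obtain $(u,B)$ with
\begin{equation}\label{Beq}
\partial_tB-\Delta B+\curl(J\times B)=\curl K,\qquad K=u\times B+g .
\end{equation}
By \eqref{id}, also $\partial_tu-\Delta u=\PP H$, where $H=\dv(B\otimes B-u\otimes u)+f$. We have $(I-\PP)H=\nabla\pi$ with $\pi\in L^2(0,T;L^2_{\rm loc})$. For the first term of $H$ this follows from Plancherel's theorem and $u,B\in L^4(Q)$. For $f$ it follows from Poincar\'e's inequality, if the potential is given mean zero on $D_1$. With $p=\pi-|B|^2/2$, the triple $(u,p,B)$ is a weak solution of \eqref{hall}. From now on $u$ and $B$ denote this solution.

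We record two more facts. Along a further subsequence,
\[
|\nabla B^\eps|^2\,dx\,dt\rightharpoonup\mu\ \ge\ |\nabla B|^2\,dx\,dt
\]
weakly-$*$, where $\mu$ is a finite measure on $Q$. Also $K^\eps\to K$ in $L^2_{\rm loc}(Q)$. Indeed, \eqref{bounds} bounds $u^\eps$ in $L^8_{\rm loc}(Q)$ and $B^\eps$ in $L^4(Q)$. So $\chi^\eps u^\eps\times B^\eps$ is bounded in $L^{8/3}_{\rm loc}(Q)$, and it converges almost everywhere.

\section{The Caccioppoli inequality}

For $Q_r=Q_r(z)\Subset Q$, let $\bar B_r$ be the mean of $B$ on $Q_r$, and let $[v]_r=\big(|Q_r|^{-1}\int_{Q_r}|v|^2\big)^{1/2}$. Define
\[
F(r)=r^{-1}\mu(Q_r)^{1/2},\qquad G(r)=[B-\bar B_r]_r=\min_{c\in\R^3}[B-c]_r,\qquad\Phi=F+G .
\]
We display the centre $z$ only when needed. Since $|Q_r|=2\pi r^4$, we have $r[\nabla B]_r\le F(r)$. Moreover, if $Q_{\theta r}(z')\subset Q_r(z)$, then
\begin{equation}\label{comp}
F(z',\theta r)\le\theta^{-2}F(z,r),\qquad
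\max\big\{G(z',\theta r),\,|\bar B_{z',\theta r}-\bar B_{z,r}|\big\}\le\theta^{-2}G(z,r).
\end{equation}
To \emph{rescale to $Q_1$} means to pull back by $(y,s)\mapsto(x+ry,t+r^2s)$, and then to multiply $u,g,K,K^\eps$ by $r$ and $\mu$ by $r^{-2}$. This preserves the equations \eqref{Beps} and \eqref{Beq}, and the quantities $F$, $G$, $\bar B_r$ and $r[K]_r$.

\begin{lemma}\label{lem:cacc}
Let $Q_r\Subset Q$ and $R(r)=(1+|\bar B_r|)\,G(r)+\Phi(r)^2+r[K]_r$. With an absolute constant $C$,
\[
F(r/2)\le CR(r),\qquad\big[\,|B-\bar B_r|^2\big]_{r/2}\le C\,\Phi(r)R(r).
\]
\end{lemma}

\begin{proof}
Rescale to $Q_1$. Fix $\eta\in C_c^\infty(Q_1)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{1/2}$, and let $\|\cdot\|$ be the norm of $L^2(\supp\eta)$. Put $\Lambda=\bar B_1$, $W=B^\eps-\Lambda$, and
\begin{gather*}
X=\sup_t\|\eta^2W(t)\|_{L^2(\R^2)},\qquad Y=\|\eta^2\nabla W\|,\qquad Z=\big\|\eta^3|W|^2\big\|,\\
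a=(1+|\Lambda|)\|W\|+\|K^\eps\|,\qquad e=\|W\|+\|\nabla W\| .
\end{gather*}
We have $|\nabla(\eta^3|W|^2)|\le C\eta^2|W|\,(|W|+|\nabla W|)$. Apply the Sobolev inequality $\|v\|_{L^2(\R^2)}\le C\|\nabla v\|_{L^1(\R^2)}$ and Cauchy--Schwarz at each time, then square and integrate in time. This gives
\begin{equation}\label{Z}
Z\le CXe .
\end{equation}

Since $|\chi^\eps B^\eps|\le1/\eps$, equation \eqref{Beps} gives $\partial_tB^\eps\in L^2(0,T;H^{-1})$. We may therefore test it with $\eta^4W$. Now $\curl(\eta^4W)=\eta^4J^\eps+4\eta^3\nabla\eta\times W$, and $J^\eps\times B^\eps$ is orthogonal to $J^\eps$. So the Hall integrand is bounded by $C\eta^3|\nabla W|\,(|\Lambda|+|W|)\,|W|$. The other terms are those of the heat equation, and we obtain
\begin{align*}
X^2+Y^2&\le C\int_{\supp\eta}\Big(|W|^2+(1+|\Lambda|)\,\eta^2|\nabla W||W|+|K^\eps|\big(\eta^2|\nabla W|+|W|\big)+\eta^3|W|^2|\nabla W|\Big)\\
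&\le C(a^2+aY+Ze)\ \le\ C(a^2+aY+Xe^2).
\end{align*}
By Young's inequality and \eqref{Z},
\[
X+Y\le C(a+e^2),\qquad Z\le Ce\,(a+e^2).
\]

Let $\eps\to0$. The fields $B^\eps$ and $K^\eps$ converge in $L^2(Q_1)$, and $\limsup\|\nabla W\|^2\le\mu(\supp\eta)\le\mu(Q_1)$. Hence $\limsup e\le C\Phi(1)$ and $\limsup(a+e^2)\le CR(1)$. On the left, $\mu(Q_{1/2})\le\liminf Y^2$ because $Q_{1/2}$ is open, and $\int_{Q_{1/2}}|B-\Lambda|^4\le\liminf Z^2$ by Fatou's lemma.
\end{proof}

\section{Decay of the excess}

For a constant $\Lambda\in\R^3$ let
\[
\cL v=\partial_tv-\Delta v+\curl\big((\curl v)\times\Lambda\big)=\partial_tv-\Delta v+(\Lambda\cdot\nabla)\curl v .
\]

\begin{lemma}\label{lem:lin}
Let $|\Lambda|\le M$. Suppose that vector fields $W,K$ and a matrix field $S$, all in $L^2(Q_{1/2})$, satisfy $\cL W=\curl(K-\dv S)$ in distributions. Then for $0<\theta\le1/4$,
\[
\min_{c\in\R^3}[W-c]_\theta\le C(M)\Big(\theta\,[W]_{1/2}+\theta^{-2}\big([K]_{1/2}+[S]_{1/2}\big)\Big).
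\]
\end{lemma}

\begin{proof}
Extend $K$ and $S$ by zero. We solve $\cL w=\curl(K-\dv S)$ on $\R^2\times I$, $I=(-\frac14,\frac14)$, by the Fourier transform in $x$. With $\xi=(\xi_1,\xi_2,0)$, set
\[
\hat w(\xi,t)=\int_{-1/4}^te^{-(t-s)A(\xi)}\Big(i\xi\times\big(\hat K-i\hat S\xi\big)(\xi,s)\Big)\,ds,\qquad A(\xi)v=|\xi|^2v-(\Lambda\cdot\xi)\,\xi\times v .
\]
The map $v\mapsto\xi\times v$ is skew-Hermitian, so $e^{-tA(\xi)}$ has norm $e^{-t|\xi|^2}$. Young's convolution inequality in $t$ gives
\[
\|\hat w(\xi,\cdot)\|_{L^2(I)}\le\min\{1,|\xi|^{-2}\}\Big(|\xi|\,\|\hat K(\xi,\cdot)\|_{L^2(I)}+|\xi|^2\|\hat S(\xi,\cdot)\|_{L^2(I)}\Big).
\]
By Plancherel's theorem,
\begin{equation}\label{w}
[w]_{1/2}\le[K]_{1/2}+[S]_{1/2}.
\end{equation}

The difference $h=W-w$ solves $\cL h=0$ in $Q_{1/2}$, and so satisfies the usual interior estimate
\begin{equation}\label{h}
\sup_{Q_{1/4}}\big(|\nabla h|+|\partial_th|\big)\le C(M)\,[h]_{1/2}.
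\end{equation}
To prove it we may assume, by mollifying, that $h$ is smooth. Test with $\zeta^2h$ for a cutoff $\zeta$, and use $((\curl h)\times\Lambda)\cdot\curl h=0$. This gives $\|\nabla h\|_{L^2(Q_\rho)}\le C(M,\rho,\rho')\|h\|_{L^2(Q_{\rho'})}$ for $\rho<\rho'<1/2$. Derivatives of $h$ solve the same equation, so iteration bounds all spatial derivatives in $L^2$ on smaller cylinders. The equation then bounds the time and mixed derivatives, and Sobolev embedding gives \eqref{h}.

Finally, $[W-h(0)]_\theta\le[h-h(0)]_\theta+[w]_\theta\le C(M)\,\theta\,[h]_{1/2}+\theta^{-2}[w]_{1/2}$. Use $[h]_{1/2}\le[W]_{1/2}+[w]_{1/2}$ and \eqref{w}.
\end{proof}

Now fix $z_0\in Q$. There are $r_0\in(0,1]$ and $C_0$ such that $Q_{2r_0}(z_0)\Subset Q$ and
\begin{equation}\label{K}
r[K]_r\le C_0\,r^\alpha\big(1+[B]_r+F(r)\big)\qquad\text{for all centres }z\in Q_{r_0}(z_0)\text{ and }r\le r_0 .
\end{equation}
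Indeed, $r[g]_r\le Cr^\alpha$ is the Morrey condition. For $u\times B$, take $q=2/(1-\alpha)$. By \eqref{bounds}, $\|u(t)\|_{L^q(\R^2)}$ is bounded away from $t=0$. After rescaling to $Q_1$ this norm is at most $Cr^{1-2/q}=Cr^\alpha$. H\"older's inequality in $x$ and the embedding $H^1(D_1)\subset L^{2/\alpha}(D_1)$ then give $r[u\times B]_r\le Cr^\alpha([B]_r+r[\nabla B]_r)$. This proves \eqref{K}.

\begin{lemma}\label{lem:decay}
For every $M\ge1$ there are $\theta\in(0,1/8]$ and $C_*$ with the following property. If $z\in Q_{r_0}(z_0)$, $r\le r_0$, $|\bar B_r|\le M$ and $\Phi(r)\le1$, then
\[
\Phi(\theta r)\le\tfrac12\theta^\alpha\,\Phi(r)+C_*\big(\Phi(r)^2+r^\alpha\big).
\]
\end{lemma}

\begin{proof}
Let $0<\theta\le1/8$ and $\sigma=\Phi(r)^2+r^\alpha$. Constants $C$ depend only on $M$ and $C_0$. Put $\Lambda=\bar B_r$ and $W=B-\Lambda$. By \eqref{K}, $r[K]_r\le Cr^\alpha$, so $R(r)\le C(\Phi(r)+r^\alpha)$. The second inequality of Lemma~\ref{lem:cacc} gives $[W\otimes W]_{r/2}\le C\sigma$.

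Since $J\times B=(\curl W)\times\Lambda+(\curl W)\times W$, equations \eqref{Beq} and \eqref{id} give
\[
\cL W=\curl\big(K-\dv(W\otimes W)\big).
\]
Rescale to $Q_1$ and apply Lemma~\ref{lem:lin} with $2\theta$ in place of $\theta$:
\begin{equation}\label{G}
G(2\theta r)\le C\theta\,\Phi(r)+C\theta^{-2}\sigma .
\end{equation}
By \eqref{comp}, $|\bar B_{2\theta r}|\le M+\theta^{-2}\Phi(r)$ and $\Phi(2\theta r)\le\theta^{-2}\Phi(r)$. Also $[K]_{2\theta r}\le\theta^{-2}[K]_r$. Therefore
\[
R(2\theta r)\le(1+M)\,G(2\theta r)+C\theta^{-4}\sigma .
\]
The first inequality of Lemma~\ref{lem:cacc}, together with \eqref{comp} and \eqref{G}, now yields
\[
\Phi(\theta r)\le CR(2\theta r)+4G(2\theta r)\le C\theta\,\Phi(r)+C\theta^{-4}\sigma .
\]
As $\alpha<1$, we can fix $\theta$ so that $C\theta\le\frac12\theta^\alpha$.
\end{proof}

\section{Proof of the theorem}

Call a point of $Q$ \emph{regular} if $B$ has an $\alpha$-H\"older representative near it. Let $\Sigma$ be the set of all other points. Then $\Sigma$ is relatively closed and (a) holds. Put $r_j=2^{-j}$. We claim that
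\begin{equation}\label{crit}
\sum_{j\ \rm large}F(z_0,r_j)<\infty\quad\Longrightarrow\quad z_0\text{ is regular.}
\end{equation}
Steps 1 and 2 prove this claim, and Step 3 deduces (b).

\paragraph{Step 1: at $z_0$ the means are bounded and the excess tends to zero.}
In this step cylinders are centred at $z_0$, radii are at most $r_0$, and $m(r)=1+[B]_r$. Rescale $Q_r$ to $Q_1$, fix $\psi\in C_c^\infty(D_1)$ with $\int\psi=1$, and set $b(t)=\int B(x,t)\psi(x)\,dx$. Poincar\'e's inequality in $x$ gives $[B-b]_1\le CF(1)$. Equation \eqref{Beq} reads $\partial_tB=\curl(K-J-J\times B)$. Hence, for almost all $s,t\in(-1,1)$,
\[
|b(t)-b(s)|\le C\int_{Q_1}\big(|K|+|\nabla B|(1+|B|)\big)\le C\big([K]_1+F(1)\,m(1)\big).
\]
Add these two estimates, scale back, and use \eqref{K} and $m\ge1$. The result is
\begin{equation}\label{poin}
G(r)\le C\big(F(r)+r^\alpha\big)\,m(r).
\end{equation}
Consequently
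\[
m(r/2)\le1+|\bar B_r|+4G(r)\le\big(1+CF(r)+Cr^\alpha\big)\,m(r).
\]
Since $\sum_j(F(r_j)+r_j^\alpha)<\infty$, the sequence $m(r_j)$ is bounded. By \eqref{poin}, $\Phi(z_0,r_j)\to0$. Fix $M$ with $|\bar B_{z_0,r_j}|\le M-2$ for all large $j$.

\paragraph{Step 2: iteration.}
Take $\theta$ and $C_*$ from Lemma~\ref{lem:decay}. Choose $\delta\in(0,1]$ with
\[
4C_*\delta\le\theta^\alpha,\qquad\delta\le\theta^2(1-\theta^\alpha).
\]
By Step 1 there is $\rho=r_j/2\le r_0$ with $\rho^\alpha\le\delta^2$, $4\Phi(z_0,2\rho)\le\delta$ and $|\bar B_{z_0,2\rho}|\le M-2$. Let $z\in Q_\rho(z_0)$. Then $Q_\rho(z)\subset Q_{2\rho}(z_0)$, so \eqref{comp} gives $\Phi(z,\rho)\le\delta$ and $|\bar B_{z,\rho}|\le M-1$. We show by induction that
\begin{equation}\label{ind}
\Phi(z,\theta^k\rho)\le\delta\,\theta^{k\alpha}\qquad(k\ge0).
\end{equation}
Suppose this holds for $0,\dots,k$. By \eqref{comp},
\[
|\bar B_{z,\theta^k\rho}|\le M-1+\theta^{-2}\delta\sum_{i<k}\theta^{i\alpha}\le M .
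\]
So Lemma~\ref{lem:decay} applies at radius $\theta^k\rho$, and
\[
\Phi(z,\theta^{k+1}\rho)\le\theta^{k\alpha}\big(\tfrac12\theta^\alpha\delta+2C_*\delta^2\big)\le\delta\,\theta^{(k+1)\alpha}.
\]
This proves \eqref{ind}. With \eqref{comp} it gives $G(z,r)\le\theta^{-3}(r/\rho)^\alpha$ for all $z\in Q_\rho(z_0)$ and $r\le\rho$. By Campanato's criterion $z_0$ is regular, and \eqref{crit} is proved.

\paragraph{Step 3: covering.}
Let $s>2$ and $z\in\Sigma$. Since $\sum j^{-s/2}<\infty$, \eqref{crit} shows that $F(z,r_j)^2\ge j^{-s}$ for infinitely many $j$. In other words, $\mu(Q_r(z))\ge\gamma_s(r)$ for arbitrarily small $r$. By Vitali's lemma we can select disjoint cylinders $Q_{\rho_i}(z_i)\subset Q$ of this kind, with radii below any prescribed bound, such that the $Q_{5\rho_i}(z_i)$ cover $\Sigma$. Then
\[
\sum_i\gamma_s(5\rho_i)\le C\sum_i\mu\big(Q_{\rho_i}(z_i)\big)\le C\mu(Q).
\]
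So $\cP^{\gamma_s}(\Sigma)<\infty$ for every $s>2$. If $2<s'<s$, then $\gamma_s(r)/\gamma_{s'}(r)\to0$ as $r\to0$, and hence $\cP^{\gamma_s}(\Sigma)=0$.

Finally, $r^\beta/\gamma_s(r)\to0$ for every $\beta>2$, and $Q_r$ has Euclidean diameter at most $3r$ when $r\le1$. Both dimension bounds follow. \qed

\section{Why the H\"older statement concerns the magnetic field}\label{sec:u}

This section is not used in the proof. Since $\sqrt t\,\nabla u\in\cV$, we have $u(t)\in H^2(\R^2)$ for almost every $t$. At those times $u$ is H\"older continuous in $x$, on the whole plane, with every exponent below $1$. Continuity in space-time can fail: \emph{there is $f\in L^2(Q)$ such that no weak solution has $u$ and $B$ both bounded on a nonempty open set.}

Let $\varrho=(|x|^4+t^2)^{1/4}$ and $w_0=\zeta\log\log(1/\varrho)$, where $\zeta\ge0$ is a smooth cutoff supported in $\{\varrho<1/10\}$ and equal to $1$ near the origin. Then $|\partial_tw_0|+|\nabla^2w_0|\le C\varrho^{-2}|\log\varrho|^{-1}$, which is square integrable on $\{\varrho<1/10\}$. Take a dense sequence $(z_j)$ in $Q$ and set
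\[
w=\sum_j2^{-j}w_0(\cdot-z_j),\qquad f=(0,0,\partial_tw-\Delta w)\in L^2(Q).
\]
Since $w_0\ge0$, the function $w$ is essentially unbounded on every open subset of $Q$. For any weak solution, the third component of the momentum equation gives
\[
(\partial_t-\Delta)(u_3-w)=\dv(B_3B-u_3u).
\]
Suppose $u$ and $B$ are bounded on a cylinder $O$. The gradient of the heat kernel lies in $L^1(\R^2\times(0,T))$, so the heat potential of $\dv\big(1_O(B_3B-u_3u)\big)$ is bounded. In $O$ it differs from $u_3-w$ by a caloric, hence smooth, function. Thus $w$ is locally bounded in $O$, a contradiction.

\end{document}
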